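\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\emb}{\hookrightarrow}

\begin{document}

\title[Sharp embeddings with logarithmic smoothness]{Besov spaces of logarithmic smoothness: a short proof of the sharp embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp embedding theorems of Dom\'inguez and Tikhonov for the Besov spaces $\BB^{0,b}_{p,q}$ defined by differences. A single argument yields:
\begin{enumerate}
\item Necessary and sufficient conditions for embeddings, in both directions, between $\BB^{0,b}_{p,q}$ and the Fourier-analytic Besov, Sobolev and Triebel--Lizorkin spaces of logarithmic smoothness;
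\item The sharp Sobolev embeddings into and out of $\BB^{0,b}_{p,q}$;
\item Sickel's conjecture on the coincidence of the two Besov scales.
\end{enumerate}
Each embedding is shown to be equivalent to the boundedness of the diagonal operator $(x_k)\mapsto(2^{-k\delta}x_k)$ between two $\ell_t$ spaces. The only non-elementary tools are the Littlewood--Paley and Marcinkiewicz theorems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Besov, Sobolev, and Triebel--Lizorkin spaces}
For positive smoothness, moduli of smoothness and dyadic Fourier decompositions define the same Besov spaces. At smoothness zero they lead to two different scales, $\BB^{0,b}_{p,q}$ and $B^{0,b}_{p,q}$, where $b$ is the exponent of a logarithmic weight. (Definitions are in Section \ref{spaces}; all spaces are on $\R^d$.) For $1<p<\infty$, $0<q\le\infty$ and $b>-1/q$, Cobos and Dom\'inguez \cite{CD} proved that
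\begin{equation}\label{CDemb}
B^{0,b+1/\min\{2,p,q\}}_{p,q}\emb\BB^{0,b}_{p,q}\emb B^{0,b+1/\max\{2,p,q\}}_{p,q}.
\end{equation}
Cobos, Dom\'inguez and Triebel \cite{CDT} showed that these shifts are optimal when the minimum, respectively the maximum, equals $p$. Sickel conjectured that the two scales meet only for $p=q=2$.

The principal result of the memoir \cite{DT} by Dom\'inguez and Tikhonov is the sharp form of this comparison. It comprises the optimality of \eqref{CDemb}, the analogous embeddings for Triebel--Lizorkin spaces, for Sobolev spaces and for different metrics, and a proof of Sickel's conjecture. There the embeddings come from a Fourier-analytic description of $\BB^{0,b}_{p,q}$ taken from \cite{CDT} and from limiting interpolation. Optimality is proved case by case, through Hankel transforms of general monotone functions, lacunary series, reiteration formulas, and the description of the dual of $\BB^{0,b}_{p,q}$. In the later work \cite{DT2} the same authors identified $\BB^{0,b}_{p,q}$ with a \emph{truncated} Triebel--Lizorkin space. They refined \eqref{CDemb} within a general theory of truncated spaces, in which limiting interpolation is again a key tool.

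\subsection{Goals and results}
Our aim is to prove the sharp comparison directly. Throughout the paper
\[
1<p<\infty,\qquad 0<q,r\le\infty,\qquad \xi\in\R,\qquad a:=b+\tfrac1q>0,\qquad \BB:=\BB^{0,b}_{p,q}.
\]
We compare $\BB$ with a space $X$ of one of three types. To each type we attach inner exponents $\tau_\pm$ and outer exponents $\sigma_\pm$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|cc|cc}
 & X & \tau_- & \tau_+ & \sigma_- & \sigma_+\\ \hline
\mathrm{(F)} & F^{0,\xi}_{p,r} & 2 & 2 & \min\{p,r\} & \max\{p,r\}\\
\mathrm{(B)} & B^{0,\xi}_{p,r} & \min\{2,p\} & \max\{2,p\} & r & r\\
\mathrm{(S)} & B^{s,\xi}_{u,r},\ \ s=\frac du-\frac dp & p & p & r & r
\end{array}
\]

\begin{thm}\label{main}
In case {\upshape(S)}, let $1\le u<p$ in part {\upshape(i)} and $p<u\le\infty$ in part {\upshape(ii)}.
\begin{enumerate}[\upshape(i)]
\item $X\emb\BB$ if and only if
\[
\xi\ge a+\Big(\frac1{\tau_-}-\frac1r\Big)_+,\qquad\text{with strict inequality when } q<\sigma_+.
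\]
\item $\BB\emb X$ if and only if
\[
\xi\le a-\Big(\frac1r-\frac1{\tau_+}\Big)_+,\qquad\text{with strict inequality when } q>\sigma_-.
\]
\end{enumerate}
\end{thm}

The theorems of \cite{DT} are the following special cases.

\begin{cor}\label{cor}
\begin{enumerate}[\upshape(a)]
\item For Triebel--Lizorkin spaces,
\begin{align*}
F^{0,b+1/q+1/2-1/\max\{r,2\}}_{p,r}\emb\BB&\iff q\ge\max\{p,r\},\\
\BB\emb F^{0,b+1/q+1/2-1/\min\{r,2\}}_{p,r}&\iff q\le\min\{p,r\}.
\end{align*}
\item For Sobolev spaces,
\begin{align*}
H^{0,\xi}_p\emb\BB&\iff \xi>a,\ \text{ or }\ \xi=a\text{ and }q\ge\max\{p,2\},\\
\BB\emb H^{0,\xi}_p&\iff \xi<a,\ \text{ or }\ \xi=a\text{ and }q\le\min\{p,2\}.
\end{align*}
\item For Besov spaces,
\begin{align*}
B^{0,\xi}_{p,q}\emb\BB&\iff\xi\ge b+1/\min\{2,p,q\},\\
\BB\emb B^{0,\xi}_{p,q}&\iff\xi\le b+1/\max\{2,p,q\}.
\end{align*}
\item If $1\le p_0<p<p_1\le\infty$ and $s_i=d/p_i-d/p$, then
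\begin{align*}
B^{s_0,\xi}_{p_0,q}\emb\BB&\iff\xi\ge b+1/\min\{p,q\},\\
\BB\emb B^{s_1,\xi}_{p_1,q}&\iff\xi\le b+1/\max\{p,q\}.
\end{align*}
\item Each of the identities $\BB=B^{0,\xi}_{p,q}$ and $\BB=H^{0,\xi}_p$ holds if and only if $p=q=2$ and $\xi=b+1/2$.
\end{enumerate}
\end{cor}

\begin{rem}
(i) Corollary \ref{cor} contains Theorems 3.1, 3.6, 7.9, 7.10 and 9.6, Corollary 3.4, and Propositions 9.1, 9.2, 9.7 and 9.8 of \cite{DT}, in the numbering of the 2018 preprint. The restriction $p>2d/(d+1)$ in several of those statements is not needed. We do not treat the other topics of \cite{DT}, such as special classes of functions, $K$-functionals and differential operators.

(ii) All the spaces are complete and continuously embedded in $\mathcal S'$. By the closed graph theorem, the results therefore remain true if embeddings are read as inclusions of sets.
\end{rem}

The proof runs as follows. We group the dyadic pieces of $f$ into blocks, the $k$-th block containing $2^k$ pieces, so that logarithmic weights are essentially constant on each block. The exponents $\tau_\pm$ describe how pieces add up inside a block, and $\sigma_\pm$ describe how the blocks add up. H\"older's inequality inside a block then derives the embedding from one inequality for scalar sequences. A finite sum of wave packets, placed on top of each other or far apart, derives that same inequality from the embedding. Thus one computation replaces the separate optimality arguments. No interpolation spaces, wavelets, or duals of Besov spaces are used.

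The novelty claimed here is this organization of the proof; its ingredients have earlier sources. The closest work is \cite{DT2}, whose truncated spaces are built on the same blocks. Up to the Littlewood--Paley theorem, Lemma \ref{blocks} is the identity $\BB=T^{b+1/q}_qF^0_{p,2}$ of that paper, and we do not claim that the additional cases of Theorem \ref{main} lie outside its embedding theory. The block decomposition goes back to the representation theorems for limiting approximation spaces \cite{CR,FG}. Lemma \ref{inner} is classical: in case (S) it is the $L_p$ case of the Franke--Jawerth embeddings \cite{Fr,Ja}, which we prove by the weak-type argument familiar from Paley's inequality. Modulated bumps are standard test functions (see \cite{CL}, \cite[Section 5]{DT}), and separation by large translations is a device of H\"ormander \cite{Ho}. All the lemmas are proved below.

\subsection{Structure of the paper}
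Section \ref{prelim} fixes notation and lists the standard facts we use. The conditions of Theorem \ref{main} are shown to be sufficient in Section \ref{suff} and necessary in Section \ref{nec}, where we also deduce Corollary \ref{cor}.

\section{Preliminaries}\label{prelim}

\subsection{General notation}
We write $\|\cdot\|_p$ for the norm of $L_p(\R^d)$, $p'$ for the conjugate exponent, $x_+=\max\{x,0\}$, and $e_1=(1,0,\dots,0)$. The constants implied by $\lesssim$ and $\asymp$ depend only on the parameters of the spaces and on the fixed functions $\varphi_0$ and $\psi$ introduced below. The operator $\phi(D)$ is the Fourier multiplier with symbol $\phi$.

\subsection{Function spaces}\label{spaces}
Fix an even, real, smooth function $\varphi_0$ that equals $1$ for $|\eta|\le\frac54$ and $0$ for $|\eta|\ge\frac32$. Put $\varphi_j(\eta)=\varphi_0(2^{-j}\eta)-\varphi_0(2^{1-j}\eta)$ for $j\ge1$. For $f\in\mathcal S'$ let $f_j=\varphi_j(D)f$, and $f_{-1}=0$. Then $\sum_j\varphi_j=1$, $\varphi_j\varphi_l=0$ for $|j-l|\ge2$, and
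\begin{equation}\label{plateau}
\varphi_j=1\quad\text{and}\quad\varphi_l=0\ \ (l\ne j)\qquad\text{on}\quad\{\tfrac34\,2^j\le|\eta|\le\tfrac54\,2^j\}.
\end{equation}
The Fourier-analytic spaces, which do not depend on the choice of $\varphi_0$, are defined by
\[
\|f\|_{B^{s,\xi}_{u,r}}=\big\|\big(2^{js}(1+j)^\xi\|f_j\|_u\big)\big\|_{\ell_r},\qquad
\|f\|_{F^{0,\xi}_{p,r}}=\Big\|\,\big\|\big((1+j)^\xi f_j\big)\big\|_{\ell_r}\Big\|_p,
\]
and $\|f\|_{H^{0,\xi}_p}=\|(1+\log(1+|D|^2))^\xi f\|_p$. The Littlewood--Paley theorem states that
\begin{equation}\label{LP}
\|f\|_p\asymp\big\|\,\|(f_j)\|_{\ell_2}\big\|_p,\qquad f\in L_p.
\end{equation}
Its weighted form $H^{0,\xi}_p=F^{0,\xi}_{p,2}$ (see \cite[Theorem 3.4]{CF}) is used only to read off the statements about $H^{0,\xi}_p$ in Corollary \ref{cor}.

Fix any $m\ge1$. Let $\Delta_hf=f(\cdot+h)-f$ and $\omega(f,t)=\sup_{|h|\le t}\|\Delta^m_hf\|_p$. The space $\BB$ consists of the $f\in L_p$ for which
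\[
\|f\|_{\BB}=\|f\|_p+\Big(\int_0^1\big((1-\log t)^b\omega(f,t)\big)^q\frac{dt}t\Big)^{1/q}
\]
is finite, with a supremum if $q=\infty$. The modulus $\omega$ is subadditive in $f$ and nondecreasing in $t$, and
\begin{equation}\label{mod}
\omega(f,t)\lesssim\min\{\|f\|_p,\ t\|\nabla f\|_p\},\qquad \omega(f,\lambda t)\le(1+\lambda)^m\omega(f,t).
\end{equation}

Finally, fix $\psi\in\mathcal S$ with $\int\psi=1$ and $\operatorname{supp}\widehat\psi\subset\{|\eta|\le\frac14\}$.

\subsection{Elementary inequalities}
Let $0<t\le\infty$. Minkowski's inequality and the nesting of the $\ell_t$ spaces give
\begin{equation}\label{mink}
\big\|(\|h_k\|_p)\big\|_{\ell_{\max\{p,t\}}}\le\big\|\,\|(h_k)\|_{\ell_t}\big\|_p\le\big\|(\|h_k\|_p)\big\|_{\ell_{\min\{p,t\}}}.
\end{equation}
For a finite family of functions $h_k\in L_p$,
\begin{equation}\label{far}
\lim_{R\to\infty}\big\|\,\|(h_k(\cdot-kRe_1))\|_{\ell_t}\big\|_p=\big\|(\|h_k\|_p)\big\|_{\ell_p}.
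\end{equation}
This is clear for compactly supported $h_k$. The general case follows by density: with $\theta=\min\{1,t\}$, replacing $h_k$ by $\tilde h_k$ changes the $\theta$-th power of the expression under the limit by at most $\sum_k\|h_k-\tilde h_k\|_p^\theta$.

Everything will be reduced to the following fact. For $0<\alpha,\beta\le\infty$ and $\delta\in\R$,
\begin{equation}\label{scalar}
\|(2^{-k\delta}x_k)\|_{\ell_\beta}\lesssim\|(x_k)\|_{\ell_\alpha}\quad\iff\quad\delta>0,\ \text{ or }\ \delta=0\text{ and }\alpha\le\beta .
\end{equation}
Sufficiency is obvious. For necessity it is enough to test unit vectors and the vectors $(1,\dots,1,0,0,\dots)$.

\section{Embeddings between Besov and Triebel--Lizorkin spaces}\label{suff}

\subsection{A characterization of $\BB^{0,b}_{p,q}$}
For $k\ge0$ put
\[
I_k=\{j:2^k\le1+j<2^{k+1}\},\qquad D_kf=\sum_{j\in I_k}f_j,\qquad t_k=2^{-2^k},
\]
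and let $D_{-1}=0$. The set $I_k$ has $2^k$ elements. The symbol of $D_0$ is $\varphi_0$, and for $k\ge1$ the symbol of $D_k$ telescopes to $\varphi_0(4t_{k+1}\eta)-\varphi_0(4t_k\eta)$. So the $D_k$ are uniformly bounded on $L_p$. The symbol of $D_k$ vanishes for $|\eta|\ge1/t_{k+1}$ and, if $k\ge1$, for $|\eta|\le5/(16t_k)$.

\begin{lem}\label{blocks}
A distribution $f\in\mathcal S'$ belongs to $\BB$ if and only if the quantity $A=\|(2^{ka}\|D_kf\|_p)\|_{\ell_q}$ is finite, and then $\|f\|_{\BB}\asymp A$.
\end{lem}

\begin{proof}
On $[t_{k+1},t_k]$ we have $1-\log t\asymp2^k$, and this interval has $dt/t$-measure $2^k\log2$. Since $\omega(f,t)$ is monotone in $t$ and $\omega(f,t)\lesssim\|f\|_p$,
\begin{equation}\label{discr}
\|f\|_{\BB}\asymp\|f\|_p+\big\|\big(2^{ka}\omega(f,t_k)\big)\big\|_{\ell_q}.
\end{equation}

Let $f\in\BB$ and $k\ge1$. As in the usual proof of Jackson's inequality, consider
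\[
h=\int(\Delta^m_{t_ky}f)\,\psi(y)\,dy=(-1)^mf+\sum_{\nu=1}^m(-1)^{m-\nu}\binom m\nu\int f(\cdot+\nu t_ky)\psi(y)\,dy.
\]
The terms of the last sum have spectrum in $\{|\eta|\le1/(4t_k)\}$, so $D_k$ annihilates them. Hence, by \eqref{mod},
\[
\|D_kf\|_p=\|D_kh\|_p\lesssim\int\omega(f,t_k|y|)\,|\psi(y)|\,dy\lesssim\omega(f,t_k).
\]
Together with $\|D_0f\|_p\lesssim\|f\|_p$ and \eqref{discr}, this gives $A\lesssim\|f\|_{\BB}$.

Conversely, let $A<\infty$. Since $a>0$, we have $\sum_l\|D_lf\|_p\lesssim A$, so $f=\sum_lD_lf$ in $L_p$ and $\|f\|_p\lesssim A$. Let $k\ge1$. For $l\le k-2$, \eqref{mod} and Bernstein's inequality give
\[
\omega(D_lf,t_k)\lesssim\frac{t_k}{t_{l+1}}\|D_lf\|_p\le t_{k-1}\|D_lf\|_p.
\]
For the remaining $l$ we use $\omega(D_lf,t_k)\lesssim\|D_lf\|_p$. Thus
\[
2^{ka}\omega(f,t_k)\lesssim2^{ka}t_{k-1}A+\sum_{n\ge-1}2^{-na}\,2^{(k+n)a}\|D_{k+n}f\|_p.
\]
The sequence $(2^{ka}t_{k-1})$ lies in $\ell_q$, and $\|\cdot\|_{\ell_q}^{\min\{1,q\}}$ is subadditive. So the right-hand side has $\ell_q$ quasi-norm $\lesssim A$, and \eqref{discr} gives $\|f\|_{\BB}\lesssim A$.
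\end{proof}

\subsection{Estimates inside a block}
For $I\subset\N_0$ and $0<t\le\infty$ put
\[
N_t(f;I)=\begin{cases}
\big\|\,\|(f_j)_{j\in I}\|_{\ell_t}\big\|_p&\text{in case (F)},\\[3pt]
\big\|(2^{js}\|f_j\|_u)_{j\in I}\big\|_{\ell_t}&\text{in cases (B) and (S)},
\end{cases}
\]
where $s=0$ and $u=p$ in case (B). By H\"older's inequality,
\begin{equation}\label{holder}
N_\beta(f;I_k)\le2^{k(1/\beta-1/\alpha)_+}N_\alpha(f;I_k),\qquad0<\alpha,\beta\le\infty.
\end{equation}
Since $(1+j)^\xi\asymp2^{k\xi}$ on $I_k$, we also have
\begin{equation}\label{outer}
\big\|\big(2^{k\xi}N_r(f;I_k)\big)\big\|_{\ell_{\sigma_+}}\lesssim\|f\|_X\lesssim\big\|\big(2^{k\xi}N_r(f;I_k)\big)\big\|_{\ell_{\sigma_-}}.
\end{equation}
In cases (B) and (S) this is just a regrouping of the sum. In case (F) it is \eqref{mink} with $t=r$ and $h_k=2^{k\xi}\|(f_j)_{j\in I_k}\|_{\ell_r}$.

\begin{lem}\label{inner}
In case {\upshape(S)}, let $u>p$ in part {\upshape(a)} and $u<p$ in part {\upshape(b)}.
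\begin{enumerate}[\upshape(a)]
\item $N_{\tau_+}(f;\N_0)\lesssim\|f\|_p$ for $f\in L_p$.
\item $\|D_kf\|_p\lesssim N_{\tau_-}(f;I_k)$ for $f\in\mathcal S'$, uniformly in $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Case (F) is \eqref{LP}, and case (B) follows from it by \eqref{mink}.

In case (S), put $Tf(j)=2^{jd/u}\|f_j\|_u$ and give the point $j\in\N_0$ the mass $\mu(\{j\})=2^{-jd}$. For finite $v\in[1,u]$, Young's inequality gives $Tf(j)\le C2^{jd/v}\|f\|_v$. Summing a geometric series, we get
\[
\mu\{Tf>\lambda\}\le\sum_{j:\ 2^{-jd}<(C\|f\|_v/\lambda)^v}2^{-jd}\lesssim\big(\|f\|_v/\lambda\big)^v.
\]
So the sublinear operator $T$ is of weak type $(v,v)$ for $v=1$ and for some finite $v>p$. By the Marcinkiewicz theorem \cite[Chapter I, \S4]{St}, it is of strong type $(p,p)$. It remains to note that $\|Tf\|_{L_p(\mu)}=N_p(f;\N_0)$.

(b) For $g\in\mathcal S$, since the $\varphi_j$ are even,
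\[
\int gD_kf=\sum_{j\in I_k}\int f_j\,(g_{j-1}+g_j+g_{j+1}).
\]
Apply H\"older's inequality in $x$ and in $j$, and then apply (a) to $g$ with $p'$ in place of $p$ and, in case (S), $u'$ in place of $u$. The exponents match, because $(\min\{2,p\})'=\max\{2,p'\}$, $u'>p'$ and $d/u'-d/p'=-s$. We obtain $|\int gD_kf|\lesssim N_{\tau_-}(f;I_k)\|g\|_{p'}$, which proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{main}: sufficiency}
Put
\[
\delta_1=\xi-a-\Big(\frac1{\tau_-}-\frac1r\Big)_+,\qquad\delta_2=a-\xi-\Big(\frac1r-\frac1{\tau_+}\Big)_+.
\]
By \eqref{scalar}, the conditions in parts (i) and (ii) of the theorem are equivalent, respectively, to
\begin{align}
\|(2^{-k\delta_1}x_k)\|_{\ell_q}&\lesssim\|(x_k)\|_{\ell_{\sigma_+}},\label{seq1}\\
\|(2^{-k\delta_2}x_k)\|_{\ell_{\sigma_-}}&\lesssim\|(x_k)\|_{\ell_q}.\label{seq2}
\end{align}

Assume \eqref{seq1}. Using in turn Lemmas \ref{blocks} and \ref{inner}(b), then \eqref{holder}, and finally \eqref{seq1} and \eqref{outer}, we get
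\[
\|f\|_{\BB}\lesssim\big\|\big(2^{ka}N_{\tau_-}(f;I_k)\big)\big\|_{\ell_q}\le\big\|\big(2^{-k\delta_1}2^{k\xi}N_r(f;I_k)\big)\big\|_{\ell_q}\lesssim\|f\|_X.
\]

Assume \eqref{seq2}. For $j\in I_k$, the functions $f$ and $(D_{k-1}+D_k+D_{k+1})f$ have the same $j$-th dyadic piece. So Lemma \ref{inner}(a) gives $N_{\tau_+}(f;I_k)\lesssim\sum_{|l-k|\le1}\|D_lf\|_p$. Using in turn \eqref{outer} and \eqref{holder}, then \eqref{seq2}, and finally this bound and Lemma \ref{blocks}, we get
\[
\|f\|_X\lesssim\big\|\big(2^{-k\delta_2}2^{ka}N_{\tau_+}(f;I_k)\big)\big\|_{\ell_{\sigma_-}}\lesssim\big\|\big(2^{ka}N_{\tau_+}(f;I_k)\big)\big\|_{\ell_q}\lesssim\|f\|_{\BB}.
\]
This proves sufficiency in both parts.\qed

\section{Optimality of the embeddings}\label{nec}

\subsection{Test functions}
All the counterexamples come from the following lemma.

\begin{lem}\label{test}
Let $\tau\in\{\tau_-,\tau_+\}$ and $\sigma\in\{\sigma_-,\sigma_+\}$. Let $(c_k)$ be a finitely supported nonnegative sequence, and let $n_k$ be integers with $1\le n_k\le2^k$. Then there is $f\in\mathcal S$ such that
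\[
\|f\|_{\BB}\asymp\big\|\big(2^{ka}n_k^{1/\tau}c_k\big)\big\|_{\ell_q},\qquad\|f\|_X\asymp\big\|\big(2^{k\xi}n_k^{1/r}c_k\big)\big\|_{\ell_\sigma},
\]
with constants independent of $(c_k)$ and $(n_k)$.
\end{lem}

\begin{proof}
Choose sets $J_k\subset I_k$ with $n_k$ elements, and put
\[
f=\sum_kc_k\sum_{j\in J_k}w_j,\qquad w_j(x)=\lambda_j^{d/p}\,e^{i2^jx_1}\,\psi\big(\lambda_j(x-y_j)\big).
\]
The scales $\lambda_j$ and centres $y_j$, $j\in J_k$, are chosen in one of three ways, with $R$ large:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|c|c}
 &\lambda_j&y_j&(\tau,\sigma)&\text{used in cases}\\ \hline
\text{I}&1&0&(2,r)&\mathrm{(F),\ (B)}\\
\text{II}&1&kRe_1&(2,p)&\mathrm{(F)}\\
\text{III}&2^j&jRe_1&(p,r)&\mathrm{(B),\ (S)}
\end{array}
\]
This covers every pair $(\tau,\sigma)$ in the statement. The spectrum of $w_j$ lies in the ball with centre $2^je_1$ and radius $2^j/4$. By \eqref{plateau}, $f_j=c_kw_j$ for $j\in J_k$, and all other $f_j$ vanish. In particular $D_kf=c_k\sum_{j\in J_k}w_j$, and \eqref{LP} gives
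\[
\|D_kf\|_p\asymp c_k\big\|\,\|(w_j)_{j\in J_k}\|_{\ell_2}\big\|_p.
\]
For choices I and II the function $|w_j|$ is the same for all $j\in J_k$, so the last norm equals $n_k^{1/2}\|\psi\|_p$. For choice III it tends to $n_k^{1/p}\|\psi\|_p$ as $R\to\infty$, by \eqref{far}. Only finitely many $k$ are involved, so for large $R$ the first formula follows from Lemma \ref{blocks}.

In cases (B) and (S) we have $2^{js}\|w_j\|_u=\|\psi\|_u$ for the choices used, which gives the second formula with $\sigma=r$. In case (F), writing $z_k$ for the common centre of the $w_j$, $j\in J_k$, we have
\[
\|f\|_X\asymp\Big\|\,\big\|\big(2^{k\xi}n_k^{1/r}c_k\,\psi(\cdot-z_k)\big)\big\|_{\ell_r}\Big\|_p.
\]
For choice I, $z_k=0$, and we get the second formula with $\sigma=r$. For choice II, $z_k=kRe_1$, and \eqref{far} gives it with $\sigma=p$ for large $R$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: necessity}
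Suppose that $X\emb\BB$. Lemma \ref{test} with $(\tau,\sigma)=(\tau_-,\sigma_+)$ gives
\[
\big\|\big(2^{ka}n_k^{1/\tau_-}c_k\big)\big\|_{\ell_q}\lesssim\big\|\big(2^{k\xi}n_k^{1/r}c_k\big)\big\|_{\ell_{\sigma_+}}.
\]
Take $n_k=2^k$ if $\tau_-<r$, and $n_k=1$ otherwise. With $x_k=2^{k\xi}n_k^{1/r}c_k$, this is \eqref{seq1} for finitely supported nonnegative sequences.

Suppose that $\BB\emb X$. Use $(\tau,\sigma)=(\tau_+,\sigma_-)$, and take $n_k=2^k$ if $r<\tau_+$, and $n_k=1$ otherwise. With $x_k=2^{ka}n_k^{1/\tau_+}c_k$, we obtain \eqref{seq2} in the same way.

In both cases \eqref{scalar} yields the stated condition.\qed

\subsection{Proof of Corollary \ref{cor}}
Part (a) is case (F) of Theorem \ref{main} at the critical values of $\xi$, and part (b) is case (F) with $r=2$. Parts (c) and (d) are cases (B) and (S) with $r=q$, since
\[
a+\Big(\frac1\tau-\frac1q\Big)_+=b+\frac1{\min\{\tau,q\}},\qquad a-\Big(\frac1q-\frac1\tau\Big)_+=b+\frac1{\max\{\tau,q\}}.
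\]
By (c), the identity $\BB=B^{0,\xi}_{p,q}$ holds exactly when
\[
b+\frac1{\min\{2,p,q\}}\le\xi\le b+\frac1{\max\{2,p,q\}}.
\]
By (b), the identity $\BB=H^{0,\xi}_p$ holds exactly when $\xi=a$ and $\max\{p,2\}\le q\le\min\{p,2\}$. Each of these conditions means that $p=q=2$ and $\xi=b+1/2$, which proves (e).\qed

\begin{thebibliography}{99}

\bibitem{CL} A. Caetano, H.-G. Leopold, \emph{On generalized Besov and Triebel--Lizorkin spaces of regular distributions}, J. Funct. Anal. \textbf{264} (2013), 2676--2703.

\bibitem{CD} F. Cobos, \'O. Dom\'inguez, \emph{On Besov spaces of logarithmic smoothness and Lipschitz spaces}, J. Math. Anal. Appl. \textbf{425} (2015), 71--84.

\bibitem{CDT} F. Cobos, \'O. Dom\'inguez, H. Triebel, \emph{Characterizations of logarithmic Besov spaces in terms of differences, Fourier-analytical decompositions, wavelets and semi-groups}, J. Funct. Anal. \textbf{270} (2016), 4386--4425.

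\bibitem{CF} F. Cobos, D. L. Fernandez, \emph{Hardy--Sobolev spaces and Besov spaces with a function parameter}, in: Function Spaces and Applications (Lund, 1986), Lecture Notes in Math. \textbf{1302}, Springer, 1988, 158--170.

\bibitem{CR} F. Cobos, I. Resina, \emph{Representation theorems for some operator ideals}, J. London Math. Soc. \textbf{39} (1989), 324--334.

\bibitem{DT} \'O. Dom\'inguez, S. Tikhonov, \emph{Function spaces of logarithmic smoothness: embeddings and characterizations}, Mem. Amer. Math. Soc. \textbf{282} (2023), no.~1393; arXiv:1811.06399.

\bibitem{DT2} \'O. Dom\'inguez, S. Tikhonov, \emph{Truncated smooth function spaces}, arXiv:2211.01529.

\bibitem{FG} F. Feh\'er, G. Gr\"assler, \emph{On an extremal scale of approximation spaces}, J. Comput. Anal. Appl. \textbf{3} (2001), 95--108.

\bibitem{Fr} J. Franke, \emph{On the spaces $F^s_{pq}$ of Triebel--Lizorkin type: pointwise multipliers and spaces on domains}, Math. Nachr. \textbf{125} (1986), 29--68.

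\bibitem{Ho} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{Ja} B. Jawerth, \emph{Some observations on Besov and Lizorkin--Triebel spaces}, Math. Scand. \textbf{40} (1977), 94--104.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
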